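\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short derivation of Yudovich solutions of incompressible Euler
from the Vlasov--Poisson system, for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Porat, Iacobelli and Rege obtained Yudovich solutions of the two
dimensional Euler equation as a quasineutral limit of the Vlasov--Poisson
system on a short time interval. We give an elementary proof of their theorem
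by modulating the energy with a mollified velocity field. The argument needs
neither Hardy--BMO duality nor control of the size of the density, and it
yields convergence for all times.
\end{abstract}

\section{Introduction}

\subsection{General overview}

This paper concerns the passage from a kinetic description of a plasma to an
ideal fluid with bounded vorticity. On the torus $\T^2=\R^2/\mathbb Z^2$, the
vorticity $\omega$ and the velocity $u$ of the fluid obey
\begin{equation}\tag{E}\label{E}
\partial_t\omega+\dv(\omega u)=0,\qquad u=-\nabla^\perp V\star\omega,
\end{equation}
where $V$ is the Coulomb potential and $a^\perp=(-a_2,a_1)$. The plasma is
described by a probability density $f^\eps(t,x,\xi)$ on $\T^2\times\R^2$
solving
\begin{equation}\tag{VP}\label{VP}
\left\{
\begin{aligned}
&\partial_tf^\eps+\xi\cdot\nabla_xf^\eps-\nabla\Phi^\eps\cdot\nabla_\xi f^\eps=0,\\
&-\eps\Delta\Phi^\eps=\rho^\eps-1,\qquad \rho^\eps=\int_{\R^2}f^\eps\,d\xi .
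\end{aligned}
\right.
\end{equation}
We write $J^\eps\coloneqq\int_{\R^2}\xi f^\eps\,d\xi$ for the current. For
nearly monokinetic data, $(\rho^\eps,J^\eps)$ is expected to approach $(1,u)$
in the quasineutral limit $\eps\to0$.

Rigorous results on this limit go back to Brenier and Grenier \cite{BG,Gr}.
Brenier \cite{Br} introduced the \emph{modulated energy}
\[
E_\eps(t)\coloneqq\frac12\iint|\xi-u(t,x)|^2f^\eps(t,x,\xi)\,dx\,d\xi
+\frac\eps2\int|\nabla\Phi^\eps(t,x)|^2\,dx
\]
and used it to reach regular solutions of \eqref{E}, as well as the dissipative
solutions of Lions \cite{Li}. Masmoudi \cite{Ma} allowed more general data, and
versions for particle systems appear in \cite{HKI,Ro2}. The Gr\"onwall estimate
for $E_\eps$ involves $\norm{\nabla u}_\infty$, which may be infinite for the
solutions of Yudovich \cite{Yu}. These were treated by Ben-Porat, Iacobelli and
Rege \cite{BIR}, on a time interval depending on $\norm{\omega_0}_\infty$ and
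on the exponents $\alpha,\beta$ below. Their proof combines the BMO bound on
$\nabla u$, Hardy--BMO duality, an $L\log L$ maximal inequality, and bounds
polynomial in $1/\eps$ for the velocity moments of $f^\eps$ in $L^\infty_x$.

\subsection{Main contribution}

We show that none of these four ingredients is needed. In the statement,
\textbf{H1}--\textbf{H4} are the hypotheses of \cite[Theorem 1.1]{BIR}.

\begin{thm}[Main result]\label{main}
Suppose that
\begin{itemize}
\item[\textbf{H1.}] each $f_0^\eps$ is a bounded probability density on
$\T^2\times\R^2$;
\item[\textbf{H2.}]
$\norm{(1+|\xi|^{k_0})f_0^\eps}_{L^1\cap L^\infty}\le\overline M_\eps
=O(\eps^{-\alpha})$, with $k_0>4$ and $\alpha>0$;
\item[\textbf{H3.}] $E_\eps(0)=O(\eps^\beta)$, with $\beta>0$;
\item[\textbf{H4.}] $\omega_0\in L^\infty(\T^2)$ and
$u_0=-\nabla^\perp V\star\omega_0$.
\end{itemize}
Denote by $f^\eps$ and $(\omega,u)$ the corresponding solutions of \eqref{VP}
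and \eqref{E} (Theorems \ref{wp} and \ref{yud}). Then, for every $t\ge0$,
\[
\rho^\eps(t,\cdot)\rightharpoonup1,\qquad
J^\eps(t,\cdot)\rightharpoonup u(t,\cdot)\qquad\text{as }\eps\to0,
\]
weakly as measures. Moreover, there are $A,T_*>0$, depending only on
$\norm{\omega_0}_\infty$, such that for every integer $n\ge1$
\begin{equation}\label{rate}
\sup_{0\le t\le nT_*}E_\eps(t)\le A^2\big(E_\eps(0)+\eps^{1/3}\big)^{2^{-n}}
\end{equation}
whenever the right-hand side is at most $1/4$.
\end{thm}

This contains the theorem of \cite{BIR} and removes the restriction to short
times, a question left open there. The size of $\overline M_\eps$ plays no
role, since \textbf{H2} serves only to solve \eqref{VP} for each fixed $\eps$.
From \textbf{H3} we use only that $E_\eps(0)\to0$.

The idea is to replace $u$, in the modulated energy itself, by its
mollification $v$ at a scale $\delta$. As $u$ is log-Lipschitz,
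$\norm{\nabla v}_\infty\lesssim|\log\delta|$, and $v$ solves the Euler equation
up to a force that is $O(\sqrt\delta)$ \emph{uniformly}. A uniformly small force
is harmless however concentrated $f^\eps$ may be: it contributes an error
$O(\delta)$. Gr\"onwall's lemma amplifies this error to $\delta^{1-Ct}$, which is
still small at a time $T_*$ determined by $\norm{\omega_0}_\infty$. At that time
we choose a new $\delta$ and start again.

The individual devices are known. The modulated energy computation with a field
that is not an exact solution is Brenier's \cite{Br}, after Lions \cite{Li}, and
correctors built from the pressure are standard in this subject (compare
\cite{Ro2}). The bound on the force is the commutator estimate of Constantin, E
and Titi \cite{CET}, and restarting on intervals of fixed length goes back to
Yudovich \cite{Yu}. Rosenzweig \cite{Ro1} mollified a log-Lipschitz field when
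estimating the derivative of a modulated energy for point vortices; see also
\cite{HRS}. De Rosa, Inversi and Stefani \cite{DIS} use the energy relative to a
mollified solution to prove weak--strong uniqueness for Euler. They remove the
mollification before the Gr\"onwall argument, and assume integrability beyond
$L^2$. Here $\delta$ stays positive throughout, which is why no integrability
beyond the energy enters the estimates.

\medskip\noindent\textbf{Outline of the paper:} Section \ref{s2} collects
classical facts about Yudovich solutions. Section \ref{s3} estimates the
mollified solution, and Section \ref{s4} proves Theorem \ref{main}. The Appendix
records the standard properties of \eqref{VP} at fixed $\eps$ that justify the
computations.

\section{Preliminaries}\label{s2}

Throughout, $C$ denotes a constant depending at most on
$\norm{\omega_0}_\infty$, and $\norm{\cdot}_s$ is the norm of $L^s(\T^2)$.
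Bounds are uniform in $t\ge0$; those involving a time derivative hold for
almost every $t$.

\subsection{The Coulomb potential}

The potential $V$ is the mean-zero solution of $-\Delta V=\delta_0-1$ on $\T^2$.
It is smooth away from the origin, and near the origin it differs from
$-\frac1{2\pi}\log|z|$ by a smooth function. Hence $|\nabla V(z)|\le C/|z|$ and
$|\nabla^2V(z)|\le C/|z|^2$, where $|z|$ is the distance to $0$ in $\T^2$. In
particular $\nabla V\in L^1$, and for $|h|\le\delta\le1/4$
\begin{equation}\label{kernel}
\int|\nabla V(z+h)-\nabla V(z)|\,dz
\le C\int_{|z|\le3\delta}\frac{dz}{|z|}
+C\delta\int_{|z|>2\delta}\frac{dz}{|z|^2}\le C\delta|\log\delta| .
\end{equation}

\subsection{Yudovich solutions}

\begin{thm}[Yudovich \cite{Yu}; see also \cite{CS}]\label{yud}
For $\omega_0\in L^\infty(\T^2)$, equation \eqref{E} has a unique bounded weak
solution on $[0,\infty)$ with datum $\omega_0$. It is weakly-$*$ continuous in
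time, and $\norm{\omega(t)}_\infty\le\norm{\omega_0}_\infty$.
\end{thm}

\begin{lem}\label{euler}
The velocity $u$ is divergence free, $\norm u_\infty\le C$, and
\begin{equation}\label{LL}
|u(t,x)-u(t,y)|\le C\delta|\log\delta|\qquad\text{for }|x-y|\le\delta\le1/4 .
\end{equation}
There is a mean-zero pressure $p$ such that
\begin{equation}\label{vel}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad
\norm{\partial_tu}_2+\norm{\nabla p}_2+\norm{\partial_tp}_2\le C .
\end{equation}
\end{lem}

\begin{proof}
The first assertions follow from $u=-\nabla^\perp V\star\omega$ and
\eqref{kernel}. By Plancherel's identity $\norm{\nabla u}_2\le\norm\omega_2$, so
$\norm{u\cdot\nabla u}_2\le C$. The field $\partial_tu+u\cdot\nabla u$ has mean
zero, and its curl is $\partial_t\omega+\dv(\omega u)=0$, so it is a gradient
$-\nabla p$. Thus $-\partial_tu$ and $-\nabla p$ are the orthogonal components
in the Helmholtz decomposition of $u\cdot\nabla u$, and both are bounded in
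$L^2$. Finally $-\Delta p=\dv\dv(u\otimes u)$, so Plancherel's identity gives
$\norm{\partial_tp}_2\le\norm{\partial_t(u\otimes u)}_2
\le2\norm u_\infty\norm{\partial_tu}_2$.
\end{proof}

\section{Mollification}\label{s3}

Fix a probability density $\eta\in C_c^\infty(B(0,1))$. For $0<\delta\le1/4$ let
$\eta_\delta=\delta^{-2}\eta(\cdot/\delta)$ and, with convolutions in $x$ only,
set
\[
v\coloneqq\eta_\delta\star u,\qquad q\coloneqq\eta_\delta\star p,\qquad
D\coloneqq\partial_t+v\cdot\nabla_x,\qquad r\coloneqq Dv+\nabla q .
\]
The functions $v$ and $q$ are smooth in $x$ and, by \eqref{vel}, Lipschitz in
$t$. Also $\dv v=0$, and $q$ and $Dq$ have mean zero.

\begin{lem}\label{moll}
We have
\begin{gather}
\norm{v-u}_\infty+\norm r_\infty\le C\sqrt\delta,\qquad
\norm{\nabla v}_\infty\le C|\log\delta|,\label{m1}\\
\norm{\nabla q}_2\le C,\qquad\norm{\nabla Dq}_2\le C/\delta .\label{m2}
\end{gather}
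\end{lem}

\begin{proof}
Mollifying \eqref{vel} gives
$r=v\cdot\nabla v-\eta_\delta\star(u\cdot\nabla u)$. Fix $(t,x)$, let
$c=u(t,x)$, and put $\tilde u=u(t,\cdot)-c$ and
$\tilde v=\eta_\delta\star\tilde u=v(t,\cdot)-c$. Subtracting $c\cdot\nabla v$
from both terms of $r$, and using $\dv\tilde u=0$, we get
\[
r=\tilde v\cdot\nabla\tilde v-\dv\big(\eta_\delta\star(\tilde u\otimes\tilde u)\big).
\]
At the point $x$ these convolutions involve $\tilde u$ only on $B(x,\delta)$,
where $|\tilde u|\le m\coloneqq C\delta|\log\delta|$ by \eqref{LL}. Since
$\norm{\nabla\eta_\delta}_1\le C/\delta$, at $(t,x)$ we have
\[
|v-u|\le m,\qquad|\nabla v|\le Cm/\delta,\qquad|r|\le Cm^2/\delta .
\]
As $\delta|\log\delta|^2\le C\sqrt\delta$, this proves \eqref{m1}. Next,
\eqref{vel} gives $\norm{\nabla q}_2\le C$ and
$\norm{\nabla\partial_tq}_2+\norm{\nabla^2q}_2\le C/\delta$. Therefore
\[
\norm{\nabla Dq}_2\le\norm{\nabla\partial_tq}_2
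+\norm{\nabla v}_\infty\norm{\nabla q}_2
+\norm v_\infty\norm{\nabla^2q}_2\le C/\delta .\qedhere
\]
\end{proof}

\section{The quasineutral limit}\label{s4}

We drop the superscript $\eps$ from $f,\rho,J,\Phi$. The Poisson equation will
be used in the form
\begin{equation}\label{poisson}
\int\rho\,g\,dx=\eps\int\nabla\Phi\cdot\nabla g\,dx
\qquad\text{for all }g\in H^1(\T^2)\text{ with mean zero}.
\end{equation}

\subsection{The mollified modulated energy}

Write $w\coloneqq\xi-v(t,x)$ and define
\[
H(t)\coloneqq\frac12\iint|w|^2f\,dx\,d\xi+\frac\eps2\int|\nabla\Phi|^2dx,\qquad
G(t)\coloneqq H(t)-\int\rho\,q\,dx .
\]
The correction in $G$ cancels the work done by the pressure.

\begin{lem}\label{identity}
The function $G$ is locally Lipschitz, and for almost every $t$
\begin{align*}
\dot G={}&-\iint\nabla v:w\otimes w\,f\,dx\,d\xi
+\eps\int\nabla v:\nabla\Phi\otimes\nabla\Phi\,dx\\
&-\iint r\cdot w\,f\,dx\,d\xi-\int\rho\,Dq\,dx
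\eqqcolon\sum_{k=1}^4I_k .
\end{align*}
\end{lem}

\begin{proof}
We test the Vlasov equation with $\phi=\frac12|w|^2-q$, as
Lemma \ref{balance}(a) allows. Since
$\partial_t+\xi\cdot\nabla_x=D+w\cdot\nabla_x$ and $Dv+\nabla q=r$,
\[
(\partial_t+\xi\cdot\nabla_x-\nabla\Phi\cdot\nabla_\xi)\phi
=-\nabla v:w\otimes w-r\cdot w-Dq-w\cdot\nabla\Phi .
\]
Consequently
\[
\frac d{dt}\iint\phi f\,dx\,d\xi
=I_1+I_3+I_4-\int J\cdot\nabla\Phi\,dx+\int\rho\,v\cdot\nabla\Phi\,dx .
\]
By Lemma \ref{balance}(b), the term containing $J$ cancels the derivative of
$\frac\eps2\int|\nabla\Phi|^2$. Since $\Phi\in H^2$ and $\dv v=0$, we may take
$g=v\cdot\nabla\Phi$ in \eqref{poisson}, and we find
\[
\int\rho\,v\cdot\nabla\Phi\,dx
=I_2+\frac\eps2\int v\cdot\nabla|\nabla\Phi|^2dx=I_2 .\qedhere
\]
\end{proof}

\subsection{The Gr\"onwall estimate and the proof of the main result}

Set $e(t)\coloneqq E_\eps(t)+\eps^{1/3}$.

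\begin{prop}\label{step}
There are $A\ge1$ and $T_*>0$, depending only on $\norm{\omega_0}_\infty$, such
that for all $t_0\ge0$
\[
e(t_0)\le\delta\le1/4\qquad\Longrightarrow\qquad
\sup_{t_0\le t\le t_0+T_*}e(t)\le A\sqrt\delta .
\]
\end{prop}

\begin{proof}
We mollify at the scale $\delta$. Note that $\eps\le\delta^3$.

\smallskip\noindent\textbf{Step 1. Comparison of the energies.}
As $f$ has mass one, \eqref{m1} gives
\begin{equation}\label{c1}
H\le2E_\eps+C\delta,\qquad E_\eps\le2H+C\delta .
\end{equation}
By \eqref{poisson} and \eqref{m2},
\begin{equation}\label{c2}
|G-H|\le\frac\eps4\norm{\nabla\Phi}_2^2+\eps\norm{\nabla q}_2^2
\le\frac12H+C\delta .
\end{equation}
In particular $G(t_0)\le C\delta$, and $H\le2G+C\delta$ at all times.

\smallskip\noindent\textbf{Step 2. Estimate on the $I_k$.}
By \eqref{m1},
\[
I_1+I_2\le2\norm{\nabla v}_\infty H\le C|\log\delta|\,H .
\]
By Young's inequality, \eqref{poisson} with $g=Dq$, and Lemma \ref{moll},
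\[
I_3+I_4\le H+\frac12\norm r_\infty^2+\frac\eps2\norm{\nabla Dq}_2^2
\le H+C\delta+\frac{C\eps}{\delta^2}\le H+C\delta .
\]

\smallskip\noindent\textbf{Step 3. Conclusion.}
Since $|\log\delta|\ge1$, we have shown that
$\dot G\le C|\log\delta|H+C\delta$. Integrating and using Step 1, we obtain a
constant $K\ge1$, depending only on $\norm{\omega_0}_\infty$, such that
\[
H(t)\le K\delta+K|\log\delta|\int_{t_0}^tH(s)\,ds
\qquad\text{for }t_0\le t\le t_0+1 .
\]
Gr\"onwall's lemma gives $H(t)\le K\delta^{1-K(t-t_0)}$. With
$T_*\coloneqq1/(2K)$, this is at most $K\sqrt\delta$ on $[t_0,t_0+T_*]$. The
claim now follows from \eqref{c1} and $\eps^{1/3}\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta_k\coloneqq A^2e(0)^{2^{-k}}$, so that $e(0)\le\delta_0$ and
$\delta_{k+1}=A\sqrt{\delta_k}$. If $\delta_n\le1/4$, then $e(0)<1$ and
$\delta_0\le\dots\le\delta_n\le1/4$. Applying Proposition \ref{step} with
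$(t_0,\delta)=(kT_*,\delta_k)$ for $k=0,\dots,n-1$ in turn, we get
$e\le\delta_n$ on $[0,nT_*]$. This proves \eqref{rate}. By \textbf{H3}, it
follows that $E_\eps(t)\to0$ for every $t\ge0$.

Fix $t$. For $\varphi\in C^\infty(\T^2)$, \eqref{poisson} and the
Cauchy--Schwarz inequality give
\[
\Big|\int(\rho-1)\varphi\,dx\Big|\le\sqrt{2\eps E_\eps(t)}\,\norm{\nabla\varphi}_2,
\qquad\norm{J-\rho u}_1\le\sqrt{2E_\eps(t)} .
\]
Since $\rho$ is a probability density, the first bound implies
$\rho\rightharpoonup1$ against all continuous functions. As $u(t,\cdot)$ is
continuous, $\rho u\rightharpoonup u$ as well, and the second bound yields
$J\rightharpoonup u$.
\end{proof}

\appendix
\section{The Vlasov--Poisson system for fixed $\eps$}

Here $\eps$ is fixed, and no bound in this appendix needs to be uniform in
$\eps$. The solution appearing in Theorem \ref{main} is the one given by the
classical well-posedness theory \cite{BR,LP,Lo}; the two dimensional periodic
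case is reviewed in \cite[Appendix A]{BIR}.

\begin{thm}\label{wp}
Let $f_0$ be a probability density with
$(1+|\xi|^{k_0})f_0\in L^1\cap L^\infty(\T^2\times\R^2)$ for some $k_0>4$. Then
\eqref{VP} has a unique weak solution
$f\in C([0,\infty);\mathcal P(\T^2\times\R^2))$ with datum $f_0$ whose density
$\rho$ is bounded on $[0,T]\times\T^2$ for each $T$. It is constant along the
characteristics $\dot X=\Xi$, $\dot\Xi=-\nabla\Phi(t,X)$.
\end{thm}

\begin{lem}\label{balance}
\textup{(a)} Let $\phi(t,x,\xi)$ be locally Lipschitz, with
$|\phi|+|\partial_t\phi|+|\xi||\nabla_x\phi|+|\nabla_\xi\phi|=O(1+|\xi|^2)$ on
bounded time intervals. Then $\iint\phi f$ is locally Lipschitz in time, and
\[
\frac d{dt}\iint\phi f\,dx\,d\xi
=\iint(\partial_t\phi+\xi\cdot\nabla_x\phi-\nabla\Phi\cdot\nabla_\xi\phi)f\,dx\,d\xi .
\]
\textup{(b)} The field energy is locally Lipschitz in time, and
\[
\frac d{dt}\,\frac\eps2\int|\nabla\Phi|^2dx=\int J\cdot\nabla\Phi\,dx .
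\]
\end{lem}

\begin{proof}
On $[0,T]$ the field $\nabla\Phi=\eps^{-1}\nabla V\star\rho$ is bounded, so
velocities change by a bounded amount along characteristics. Hence
$f\le C_{\eps,T}(1+|\xi|)^{-k_0}$. Since $k_0>4$, the function $(1+|\xi|^2)f$ is
dominated by an integrable function of $\xi$ alone. Part (a) follows from the
weak formulation by truncating $\phi$ in $\xi$, mollifying it, and using
dominated convergence.

The same bound shows that $J$ is bounded, and (a) with $\phi=\phi(x)$ gives
$\partial_t\rho+\dv J=0$. Thus $\eps\Delta\partial_t\Phi=\dv J$, which says that
$\eps\partial_t\nabla\Phi$ is the orthogonal projection of $J$ onto gradients in
$L^2$. Pairing with $\nabla\Phi$ gives (b).
\end{proof}

\end{document}
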